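\documentclass[10pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\bX}{{\boldsymbol X}}
\newcommand{\sK}{{\mathsf K}}
\newcommand{\sL}{{\mathsf L}}

\begin{document}

\title{Fundamental transformations between Koenigs lattices\\
and the three-dimensional Koenigs lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We find all regular fundamental transformations which take a Koenigs
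lattice, in the sense of Doliwa, into another Koenigs lattice. Besides the
discrete Koenigs transformation there is a second kind, which carries a
spectral parameter. It exists exactly when the equation of the lattice admits a
two-component Bianchi constraint, and it is governed by two copies of Hirota's
discrete KdV equation. For a generic potential the Koenigs transformation is
the only one. With the new transformations we construct three-dimensional
quadrilateral lattices which satisfy the six-point conic condition in all
coordinate planes and whose equations contain arbitrary functions. We also
prove a permutability theorem for transformations of the two kinds.
\\

{\it PACS:} 02.30.Ik, 02.40.Dr, 05.45.Yv
\end{abstract}

\section{Introduction}

Conjugate nets with equal Laplace invariants, known as the Koenigs nets, are a
classical object of the transformation theory of surfaces \cite{Eisenhart-TS}.
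Among the fundamental transformations of conjugate nets there is a subclass,
found by Koenigs, which preserves the equality of the invariants. Eisenhart
\cite{Eisenhart-3} studied also the triply conjugate systems made entirely of
Koenigs nets. In the generic case they are described by the
Euler--Poisson--Darboux system (see \cite{BSST}).

The discrete theory starts from lattices with planar elementary quadrilaterals
and from their fundamental transformations \cite{DCN,TQL}. Doliwa \cite{Dol-K}
defined the Koenigs lattice by the condition that six Laplace points in the
plane of each quadrilateral lie on a conic. He showed that its homogeneous
coordinates can be chosen to satisfy
\begin{equation} \label{eq:K}
\bx_{(12)}+\bx=F_{(1)}\bx_{(1)}+F_{(2)}\bx_{(2)},
\end{equation}
where bracketed subscripts denote shifts on $\ZZ^2$. His main result is a
permutable transformation of such lattices, the discrete Koenigs
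transformation. It is singled out among the fundamental transformations by
being {\em involutive}: on every line of the congruence, the points of the two
lattices and two pairs of focal points belong to one involution.

A second discretization, based on the discrete Moutard equation
\cite{NiSchief}, was developed in \cite{Dol-B,BS}. It extends consistently to
$\ZZ^N$. The relation between the two classes and their Laplace sequences are
treated in \cite{Steinmeier,AF}, and the Moutard transformation and its
congruences in \cite{BCHPR}. A multidimensional version of both classes has
been announced \cite{ADT} in the setting of binets, where points are attached
also to the faces of $\ZZ^N$ (compare \cite{AT}). All coordinate planes of the
discrete Euler--Poisson--Darboux system \cite{KS} are Koenigs nets of the
second class \cite{BSST}; that system contains finitely many constants.

To our knowledge two basic questions on the Koenigs lattice have remained
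unanswered. Is the Koenigs transformation the only fundamental transformation
between Koenigs lattices? Which Koenigs lattices are layers of a quadrilateral
lattice on $\ZZ^3$ satisfying the conic condition in all its coordinate planes?
We call the latter object a {\em three-dimensional Koenigs lattice}. The two
questions turn out to be closely related. In the following statement
``regular'' is a non-degeneracy condition, see Definitions~\ref{def:reg}
and~\ref{def:3D}.

\begin{Th} \label{th:main}
For a Koenigs lattice $\bx$ with the potential $F$ the following properties are
equivalent.
\begin{enumerate}
\item[(a)] There is a regular, nowhere involutive fundamental transformation of
$\bx$ into a Koenigs lattice.
\item[(b)] The lattice $\bx$ is a layer of a regular three-dimensional Koenigs
lattice whose consecutive layers are related by nowhere involutive
transformations.
\item[(c)] Equation \eqref{eq:K} has two scalar solutions $\phi$, $\psi$ without
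zeros such that
\begin{equation} \label{eq:B}
F\phi\psi=V(n_2)-U(n_1)
\end{equation}
for some functions $U$, $V$ of single variables.
\item[(d)] We have $F=J/(g\tilde g)$, where $J=V(n_2)-U(n_1)$, and $g$,
$\tilde g$ are solutions without zeros of the discrete KdV equation
\begin{equation} \label{eq:KdV}
g_{(12)}+g=\left(\frac{J}{g}\right)_{(1)}+\left(\frac{J}{g}\right)_{(2)}.
\end{equation}
\end{enumerate}
\end{Th}

Behind this equivalence stands Theorem~\ref{th:all}, which lists {\em all}
regular fundamental transformations between Koenigs lattices, with no
hypothesis on involutions. It contains the transformation of \cite{Dol-K} as
the case $\psi\equiv0$. We deduce from it that for a generic potential there
are no other transformations.

The constraint \eqref{eq:B} is not new. It is the two-component case of the
discrete Bianchi--Ernst system \cite{Schief,NDS,DNS}. Those papers construct
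Moutard and Koenigs transformations which preserve the constraint. Here it
appears as the condition for transformations of a different kind to exist.

The paper is arranged as follows. Section~\ref{sec:prelim} collects the known
facts which we need. In Section~\ref{sec:all} we classify the transformations.
Section~\ref{sec:3D} deals with the three-dimensional lattices and completes
the proof of Theorem~\ref{th:main}. In Section~\ref{sec:perm} we prove the
permutability theorem.

\section{The Koenigs lattice and its fundamental transformations}
\label{sec:prelim}

We consider lattices in $\PP^M$, $M\geq3$, and assume throughout that no three
vertices of an elementary quadrilateral are collinear. We work over the complex
numbers; the real case is discussed after Theorem~\ref{th:all}. Parameters are
called {\em generic} if they avoid a countable union of proper algebraic
subsets. We write
\[
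\Delta_i f=f_{(i)}-f,\qquad \Box f=\frac{f f_{(12)}}{f_{(1)}f_{(2)}},
\]
and call a site $n=(n_1,n_2)$ even or odd according to the parity of $n_1+n_2$.

The vertices of an elementary quadrilateral satisfy a relation
\begin{equation} \label{eq:face}
\alpha\bx+\beta\bx_{(1)}+\gamma\bx_{(2)}+\delta\bx_{(12)}=0,
\qquad \alpha\beta\gamma\delta\neq0,
\end{equation}
unique up to a factor. The invariants of the lattice \cite{DCN,Dol-K} are
\begin{equation} \label{eq:HK}
H=\frac{\beta}{\alpha}\left(\frac{\gamma}{\delta}\right)_{(-2)},\qquad
K=\frac{\gamma}{\alpha}\left(\frac{\beta}{\delta}\right)_{(-1)}.
\end{equation}
They do not depend on the choice of homogeneous coordinates.

\begin{Def}
A two-dimensional quadrilateral lattice is a {\em Koenigs lattice} if
\begin{equation} \label{eq:HHKK}
HH_{(2)}=KK_{(1)}.
\end{equation}
\end{Def}

This is the constraint of \cite[Section 2]{Dol-K} written in terms of the
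invariants, as in \cite{AF}. By \cite{Dol-K} it holds if and only if
\eqref{eq:face} can be gauged to the form \eqref{eq:K}, where $F$ has no zeros.
When the six Laplace points are distinct, it says that they lie on a conic.

Two lattices are fundamental transforms of each other if they are conjugate to
a common line congruence. In the non-degenerate situation \cite{TQL,Dol-K} they
then have homogeneous coordinates $\bz$, $\bz'$ such that
\begin{equation} \label{eq:fund}
\Delta_1\bz'=k_{(1)}\Delta_1\bz,\qquad \Delta_2\bz'=\ell_{(2)}\Delta_2\bz .
\end{equation}
The focal lattices of the congruence are $\by_1=k\bz-\bz'$ and
$\by_2=\ell\bz-\bz'$. We call $k$ and $\ell$ the {\em ratios} of the
transformation.

\begin{Def} \label{def:reg}
A {\em regular transformation} is a relation \eqref{eq:fund} between two
quadrilateral lattices in which $k$, $\ell$ and $k-\ell$ have no zeros. Its
{\em modulus} is the function
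\begin{equation}
\mu=\frac{kk_{(1)}}{\ell\ell_{(2)}}.
\end{equation}
The transformation is {\em involutive} at a site $n$ if $\mu(n)=1$.
\end{Def}

\begin{Rem}
Parametrize a line of the congruence as $\tau\bz-\bz'$. The points of the two
lattices correspond to $\tau=\infty$ and $\tau=0$. The points $\by_1$,
$\by_{1(1)}$, $\by_2$, $\by_{2(2)}$ correspond to $k$, $k_{(1)}$, $\ell$,
$\ell_{(2)}$. Hence $\mu$ is a projective invariant of these six points. The
involutions exchanging $0$ and $\infty$ are the maps $\tau\mapsto c/\tau$, so
$\mu=1$ is exactly the involution property of \cite[Section 4]{Dol-K}.
\end{Rem}

The inverse of a regular transformation is regular, with the ratios $1/k$ and
$1/\ell$. The next lemma is a form of the equations of
\cite[Section 3.1]{Dol-K}.

\begin{Lem} \label{lem:corner}
Let $\bx$ satisfy \eqref{eq:K}. For any regular transformation with
$\bz=\bx/\phi$ there is a function $\theta$ without zeros such that
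\begin{equation} \label{eq:corner}
\begin{aligned}
k-\ell&=\phi\theta, &\qquad k_{(1)}-\ell_{(2)}&=\phi\theta_{(12)},\\
k_{(1)}-\ell&=F\phi\theta_{(1)}, & k-\ell_{(2)}&=F\phi\theta_{(2)}.
\end{aligned}
\end{equation}
Conversely, functions $k,\ell,\phi,\theta$ without zeros which satisfy
\eqref{eq:corner} define a regular transformation. The function $\phi$ solves
\eqref{eq:K}, and $\theta$ solves the Moutard equation
\begin{equation} \label{eq:M}
\theta_{(12)}+\theta=F(\theta_{(1)}+\theta_{(2)}).
\end{equation}
\end{Lem}

\begin{proof}
The compatibility condition of \eqref{eq:fund} reads
\begin{equation} \label{eq:comp}
(k_{(1)}-\ell_{(2)})\bz-(k_{(1)}-\ell_{(12)})\bz_{(1)}
-(k_{(12)}-\ell_{(2)})\bz_{(2)}+(k_{(12)}-\ell_{(12)})\bz_{(12)}=0.
\end{equation}
It holds if and only if it is a multiple of \eqref{eq:K}. Denoting the factor
by $\theta_{(12)}$ we obtain \eqref{eq:corner}. The coefficients in
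\eqref{eq:comp} sum to zero, which is \eqref{eq:K} for $\phi$. The left-hand
sides in the two rows of \eqref{eq:corner} have equal sums, which is
\eqref{eq:M}.

In the converse statement $\bz'$ is determined up to a constant vector. If this
vector is generic, then $\bz'$ is at every site independent of $\bz$,
$\bz_{(1)}$, $\bz_{(2)}$. It satisfies \eqref{eq:comp} with the ratios $1/k$,
$1/\ell$, and no coefficient of that relation vanishes. So the quadrilaterals
of the new lattice, and those joining the two lattices, are non-degenerate.
\end{proof}

We call $\phi$ the {\em normalizer} of the transformation on the lattice $\bx$.
The constant vectors of integration will always be taken generic. The
{\em Koenigs transformation} of \cite{Dol-K}, generated by a solution $\theta$
of \eqref{eq:M}, is the case
\begin{equation} \label{eq:Dol}
\phi=\theta_{(1)}+\theta_{(2)},\qquad k=\theta\theta_{(2)},\qquad
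\ell=-\theta\theta_{(1)},
\end{equation}
up to constant rescalings of $\bz$ and $\bz'$.

\section{The transformations between Koenigs lattices} \label{sec:all}

\subsection{The geometric criterion}

\begin{Prop} \label{prop:mu}
A regular transform of a Koenigs lattice is a Koenigs lattice if and only if
$\Box\mu=1$, that is, if and only if $\mu$ is the product of a function of $n_1$
and a function of $n_2$.
\end{Prop}

\begin{proof}
Passing from $\bz$ to $\bz'$ replaces $k,\ell$ in \eqref{eq:comp} by
$1/k,1/\ell$. Up to a common sign this divides the four coefficients by
$k_{(1)}\ell_{(2)}$, $k_{(1)}\ell_{(12)}$, $k_{(12)}\ell_{(2)}$ and
$k_{(12)}\ell_{(12)}$, respectively. Formulas \eqref{eq:HK} give
$H'=H/\Box\ell$ and $K'=K/\Box k$. Therefore
\[
\frac{H'H'_{(2)}}{K'K'_{(1)}}=\frac{HH_{(2)}}{KK_{(1)}}\,\Box\mu . \qedhere
\]
\end{proof}

\subsection{The linear problem and the classification}

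The equation $\Box\mu=1$ is a nonlinear condition on the data of the
transformation. We reduce it to a linear problem.

\begin{Def}
A {\em Bianchi pair} of equation \eqref{eq:K} is a pair $(\phi,\psi)$ of its
scalar solutions which satisfies \eqref{eq:B} for some $U$ and $V$, and in which
$\phi$ has no zeros. The pair is {\em trivial} if $\psi\equiv0$, and
{\em regular} if $\psi$ has no zeros.
\end{Def}

Let $\phi$, $p=p(n_1)$ and $q=q(n_2)$ be functions without zeros. Consider the
following linear system for two scalar functions $w$ and $\nu$:
\begin{equation} \label{eq:L}
\begin{aligned}
qw_{(2)}-pw_{(1)}&=\phi\nu, &\qquad qw_{(1)}-pw_{(2)}&=\phi\nu_{(12)},\\
qw_{(12)}-pw&=F\phi\nu_{(1)}, & qw-pw_{(12)}&=F\phi\nu_{(2)}.
\end{aligned}
\end{equation}
For $w$ without zeros this is the system \eqref{eq:corner} after the
substitution
\begin{equation} \label{eq:subst}
k=qww_{(2)},\qquad \ell=pww_{(1)},\qquad \theta=w\nu .
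\end{equation}
Put $\psi=(q^2-p^2)/(F\phi)$. Combining the two equations in each row of
\eqref{eq:L} with the coefficients $p,q$ and $q,p$, we obtain
\begin{equation} \label{eq:Ldual}
\begin{aligned}
q\nu_{(2)}+p\nu_{(1)}&=\psi w, &\qquad q\nu_{(1)}+p\nu_{(2)}&=\psi w_{(12)},\\
q\nu_{(12)}+p\nu&=F\psi w_{(1)}, & q\nu+p\nu_{(12)}&=F\psi w_{(2)}.
\end{aligned}
\end{equation}
This is \eqref{eq:L} with $(w,\nu,\phi,p)$ replaced by $(\nu,w,\psi,-p)$.

\begin{Lem} \label{lem:Lax}
If \eqref{eq:L} has a solution without zeros, then $\phi$ and $\psi$ satisfy
\eqref{eq:K}. Conversely, if $\phi$ and $\psi$ satisfy \eqref{eq:K}, then the
solutions of \eqref{eq:L} form a four-dimensional space, and its generic element
has no zeros.
\end{Lem}

\begin{proof}
The four squares around a site contribute the relations
\begin{equation} \label{eq:star}
\begin{aligned}
qw_{(2)}-pw_{(1)}&=\phi\,\nu, &\qquad
(qw)_{(-2)}-(pw)_{(-1)}&=\phi_{(-1-2)}\,\nu,\\
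qw_{(2)}-(pw)_{(-1)}&=(F\phi)_{(-1)}\,\nu, &
(qw)_{(-2)}-pw_{(1)}&=(F\phi)_{(-2)}\,\nu .
\end{aligned}
\end{equation}
The left-hand sides in the two rows have equal sums. For $\nu\neq0$ this gives
\eqref{eq:K} for $\phi$. In the same way \eqref{eq:Ldual} gives \eqref{eq:K} for
$\psi$.

For the converse, notice that \eqref{eq:L} splits into two independent halves.
One involves $w$ at even sites and $\nu$ at odd sites, and the other involves
the remaining values. Each half has one unknown per site and two equations per
square. Since $p,q,\phi,F$ have no zeros, the values at the ends of any side of
a square can be prescribed freely, and they determine the values at the other
two vertices.

We may thus transport the pair of values from edge to edge. Let us do this once
around a site which carries $\nu$. The transport is given by \eqref{eq:star},
and it returns the original values because $\phi$ satisfies \eqref{eq:K}.
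Around a site which carries $w$ the same follows from \eqref{eq:Ldual} and the
equation for $\psi$. The plane is simply connected, so the transport does not
depend on the path. Hence each half has a two-dimensional space of solutions,
parametrized by the values on any one edge. In particular every $w(n)$ and
every $\nu(n)$ is a non-zero linear form on the space of solutions.
\end{proof}

\begin{Th} \label{th:all}
Let $\bx$ be a Koenigs lattice satisfying \eqref{eq:K}.
\begin{enumerate}
\item[(i)] Take a Bianchi pair $(\phi,\psi)$, a constant $\lambda$ such that
$U+\lambda$ and $V+\lambda$ have no zeros, and functions $p(n_1)$, $q(n_2)$ with
\begin{equation}
p^2=U+\lambda,\qquad q^2=V+\lambda .
\end{equation}
Let $(w,\nu)$ be a solution of \eqref{eq:L} without zeros, and put
\begin{equation} \label{eq:primed}
F'=F\,\frac{w_{(1)}w_{(2)}}{ww_{(12)}},\qquad
\phi'=-\frac{\phi}{pq\,w_{(1)}w_{(2)}},\qquad
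\psi'=\frac{ww_{(12)}}{pq}\,\psi .
\end{equation}
Then the system
\begin{equation} \label{eq:transf}
\Delta_1\left(\frac{\bx'}{\phi'}\right)=
qw_{(1)}w_{(12)}\Delta_1\left(\frac{\bx}{\phi}\right),\qquad
\Delta_2\left(\frac{\bx'}{\phi'}\right)=
pw_{(2)}w_{(12)}\Delta_2\left(\frac{\bx}{\phi}\right)
\end{equation}
defines a regular transformation with the modulus
\begin{equation} \label{eq:mu}
\mu=\frac{q^2}{p^2}=1+\frac{F\phi\psi}{p^2}.
\end{equation}
The lattice $\bx'$ satisfies \eqref{eq:K} with the potential $F'$, and
$(\phi',\psi')$ is a Bianchi pair of that equation.
\item[(ii)] Every regular transformation of $\bx$ into a Koenigs lattice is
obtained in this way.
\item[(iii)] The transformation is a Koenigs transformation if and only if the
pair $(\phi,\psi)$ is trivial.
\end{enumerate}
\end{Th}

\begin{proof}
(i) The required solutions $(w,\nu)$ exist by Lemma~\ref{lem:Lax}. The
functions \eqref{eq:subst} satisfy \eqref{eq:corner}. By
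Lemma~\ref{lem:corner} they define the regular transformation
\eqref{eq:transf}, and \eqref{eq:mu} follows from \eqref{eq:subst}.

The system \eqref{eq:L} remains valid under the replacement
\[
(p,q,w,\nu,\phi,F)\ \longrightarrow\ (1/p,1/q,1/w,\nu,\phi',F').
\]
Indeed, this multiplies both sides of the equations in the first row by
$-1/(pqw_{(1)}w_{(2)})$, and of those in the second row by $-1/(pqww_{(12)})$.
Therefore \eqref{eq:corner} holds for $1/k$, $1/\ell$, $\phi'$, $\nu/w$ and
$F'$. The relation \eqref{eq:comp} for $\bz'=\bx'/\phi'$ then becomes
\eqref{eq:K} with the potential $F'$. Finally, $F'\phi'\psi'=q^{-2}-p^{-2}$, and
by Lemma~\ref{lem:Lax} both $\phi'$ and $\psi'$ solve the new equation.

(ii) By Proposition~\ref{prop:mu} we can write $\mu=q^2/p^2$ with $p=p(n_1)$
and $q=q(n_2)$. Define $w$ by $w(0,0)=1$ and
\[
w_{(1)}=\frac{\ell}{pw},\qquad w_{(2)}=\frac{k}{qw}.
\]
The two resulting expressions for $w_{(12)}$ are $q\ell_{(2)}w/(pk)$ and
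$pk_{(1)}w/(q\ell)$. They agree because $\mu=q^2/p^2$. With $\nu=\theta/w$ we
have \eqref{eq:subst}, so $(w,\nu)$ is a solution of \eqref{eq:L} without zeros.
By Lemma~\ref{lem:Lax} the functions $\phi$ and $\psi=(q^2-p^2)/(F\phi)$ form a
Bianchi pair with $U=p^2$ and $V=q^2$.

(iii) By \eqref{eq:mu} the pair is trivial if and only if $\mu\equiv1$. The
ratios \eqref{eq:Dol} have this modulus. Conversely, if $\mu\equiv1$, take $q=1$
and $p=-1$ in the proof of (ii). Then \eqref{eq:L} gives $\nu_{(12)}=\nu$ and
$\nu_{(1)}=\nu_{(2)}$. So $\nu$ depends only on the parity of the site, and
$c=\nu\nu_{(1)}$ is a constant. The functions $c\phi$, $ck$, $c\ell$ are given
by \eqref{eq:Dol}.
\end{proof}

\begin{Rem}
Rescaling one half of the solution $(w,\nu)$ multiplies $k$ and $\ell$ by a
common constant. Apart from the vector of integration, a non-trivial pair thus
leaves three parameters: $\lambda$, and one projective parameter for each half.
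\end{Rem}

\begin{Rem}
A simple example is $F=3/4$, $p=1$, $q=7$, with
\[
w=2^{n_1+n_2},\qquad \nu=3^{n_1-n_2},\qquad \phi=12\,\frac{w}{\nu},\qquad
\psi=\frac{16}{3}\,\frac{\nu}{w}.
\]
Both lattices are Koenigs lattices, and $\mu\equiv49$.
\end{Rem}

\begin{Rem}
The results hold also for real lattices. For real $U,V,\lambda$ define
$\varepsilon$ by $\varepsilon(0,0)=1$, $\varepsilon_{(1)}=p\varepsilon$,
$\varepsilon_{(2)}=q\varepsilon$; its square is real. Written for
$w/\varepsilon$ and $\nu/\varepsilon$, the system \eqref{eq:L} contains only
$p^2$ and $q^2$. Its real solutions give real
$k,\ell,\theta,\phi',\psi',F'$. For a real transformation the proof of (ii)
produces such a solution.
\end{Rem}

\begin{Rem}
The same data classify the transformations between the Koenigs nets of
\cite{Dol-B,BS}, whose homogeneous coordinates $\by$ satisfy \eqref{eq:M}. Write
a regular transformation of $\bz=\by/\theta$ as
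$\Delta_1\bz'=\ell\Delta_1\bz$, $\Delta_2\bz'=k\Delta_2\bz$. Its compatibility
condition
\[
(k-\ell)\bz+(k_{(1)}-\ell_{(2)})\bz_{(12)}
=(k_{(1)}-\ell)\bz_{(1)}+(k-\ell_{(2)})\bz_{(2)}
\]
is a multiple $\phi$ of \eqref{eq:M}, which gives \eqref{eq:corner} again. For
both classes the transform stays in the class exactly when $1/k$ and $1/\ell$
satisfy a system of the form \eqref{eq:corner}. So the admissible ratios are the
same.
\end{Rem}

\subsection{The connection with the discrete KdV equation}

\begin{Prop} \label{prop:KdV}
Let $J=V(n_2)-U(n_1)$ have no zeros. The potentials $F$ with a regular Bianchi
pair satisfying $F\phi\psi=J$ are exactly the functions $J/(g\tilde g)$, where
$g$ and $\tilde g$ are solutions of \eqref{eq:KdV} without zeros. The pair is
$(g,\tilde g)$ at even sites and $(\tilde g,g)$ at odd sites.
\end{Prop}

\begin{proof}
After elimination of $F$, the equations \eqref{eq:K} for $\phi$ and $\psi$ read
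\[
\phi_{(12)}+\phi=\left(\frac{J}{\psi}\right)_{(1)}
+\left(\frac{J}{\psi}\right)_{(2)},\qquad
\psi_{(12)}+\psi=\left(\frac{J}{\phi}\right)_{(1)}
+\left(\frac{J}{\phi}\right)_{(2)}.
\]
The two sides of each equation refer to sites of opposite parity. Hence the
system splits into \eqref{eq:KdV} for $g$ and for $\tilde g$.
\end{proof}

\begin{Rem}
For $u=(-1)^{n_2}g$ equation \eqref{eq:KdV} becomes
$u_{(12)}-u=(J/u)_{(2)}-(J/u)_{(1)}$. This is Hirota's discrete KdV equation
\cite{Hirota} in its non-autonomous form \cite{KO}. Each half of \eqref{eq:L} is
a version of the linear problem of the lattice KdV equation (compare
\cite{NC}).

The functions $U$, $V$ and the values of $g$, $\tilde g$ on the two coordinate
axes are free data. All other values are rational functions of them. None of
these rational functions vanishes identically, as the solution $g=J=1$ shows.
So generic data give a potential with a regular Bianchi pair on the whole of
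$\ZZ^2$.
\end{Rem}

\subsection{Uniqueness of the Koenigs transformation for generic potentials}

A Bianchi pair restricts the potential only where $\psi\neq0$. One could
therefore expect every Koenigs lattice to have transformations which fail to be
involutive along a few coordinate lines. The next result excludes this. The
size of the square in it has not been optimized.

\begin{Th} \label{th:rigid}
If equation \eqref{eq:K} has a Bianchi pair with $\psi(n^0)\neq0$, then the
values of $F$ on the square of $37\times37$ sites centred at $n^0$ are
algebraically dependent over $\QQ$.
\end{Th}

\begin{proof}
Suppose that they are independent. Put $J=V-U$ and $L=37$, and let $E$ be the
number of sites of the square with $J\neq0$.

Consider the field generated by the values of $\phi$, $\psi$, $J$ on the left
and bottom sides of the square, and by the values of $F$ at those sites of the
square where $J=0$. It contains all values of $J$ on the square. By induction
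on $n_1+n_2$ it contains also those of $\phi$, $\psi$ and $F$. Indeed,
\eqref{eq:K} expresses $\phi(n)$ and $\psi(n)$ by values at earlier sites, and
$F(n)$ either is a generator or equals $J/(\phi\psi)$. Comparing transcendence
degrees we get $L^2\leq3(2L-1)+L^2-E$. Hence $E<6L$.

It follows that some row contains at most five sites with $J\neq0$. So $U$
equals a constant $c$ on all but at most five columns. Likewise $V$ equals a
constant on all but at most five rows. The two constants coincide, since
$32^2>6L$. Call a column or a row {\em special} if $U\neq c$, respectively
$V\neq c$, on it.

Since $J(n^0)\neq0$, we may assume by symmetry that $n^0$ lies in a special
column. Let $i$ be the first column in the block of consecutive special columns
containing $n^0$. The columns $i-1$ and $i+1$ still meet the square. There are
at least $32$ non-special rows, and they form at most six blocks. So six of them
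are consecutive; number them $j=1,\dots,6$. On these rows $J$ does not depend on
$j$, and we have $\psi(i-1,j)=0$ and $\psi(i,j)\neq0$. Equation \eqref{eq:K}
between the columns $i-1$ and $i$ gives
\begin{equation} \label{eq:col}
\psi(i,j+1)=F(i,j)\,\psi(i,j),\qquad j=1,\dots,5 .
\end{equation}

If the column $i+1$ is not special, then $\psi(i+1,j)=0$. Equation \eqref{eq:K}
gives $\psi(i,1)=F(i,2)\psi(i,2)$. Thus $F(i,1)F(i,2)=1$, a contradiction.

If the column $i+1$ is special, consider the field generated by the eleven
numbers
\[
F(i,1),\dots,F(i,6),\quad J(i,1),\quad J(i+1,1),\quad \psi(i,1),\quad
\phi(i+1,1),\quad \psi(i+1,1).
\]
It contains $\psi(i,j)$ by \eqref{eq:col}, and then $\phi(i,j)$ by \eqref{eq:B}.
Using \eqref{eq:B} and \eqref{eq:K} in turn, we find in it $F(i+1,j)$ and then
$\phi(i+1,j+1)$, $\psi(i+1,j+1)$. So the field contains twelve independent
values of $F$, again a contradiction.
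\end{proof}

\begin{Cor} \label{cor:rigid}
Suppose that the values of $F$ are algebraically independent on every square of
$37\times37$ sites. Then every regular transformation of $\bx$ into a Koenigs
lattice is a Koenigs transformation.
\end{Cor}

\section{The three-dimensional Koenigs lattice} \label{sec:3D}

A quadrilateral lattice on $\ZZ^3$ can be viewed as a sequence of {\em layers}
$n_3=\mathrm{const}$, each of them a fundamental transform of the preceding one
\cite{TQL}.

\begin{Def} \label{def:3D}
A quadrilateral lattice on $\ZZ^3$ is {\em regular} if any two consecutive
layers are related by a regular transformation. It is a
{\em three-dimensional Koenigs lattice} if its restrictions to all coordinate
planes, in each of the three directions, are Koenigs lattices.
\end{Def}

The conditions in the two families of planes transversal to the layers reduce
to one scalar equation.

\begin{Prop} \label{prop:3D}
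Consider a regular lattice whose layers are Koenigs lattices. Let $\bx$, $\bx'$
be consecutive layers, related as in Theorem~\ref{th:all}. Let $\chi$ be the
normalizer on $\bx$ of the transformation to the layer preceding $\bx$. Let
$\chi'$ be the normalizer on $\bx'$ of the transformation to the layer following
$\bx'$. The Koenigs condition holds on all quadrilaterals joining $\bx$ with
$\bx'$ if and only if
\begin{equation} \label{eq:3D}
\chi'=c\,\frac{ww_{(12)}}{pq}\,\chi,\qquad c=\mathrm{const}.
\end{equation}
\end{Prop}

\begin{proof}
Take a plane $n_2=\mathrm{const}$, with $n_3$ as the second variable. By
\eqref{eq:fund}, the quadrilateral $\bx,\bx_{(1)},\bx',\bx'_{(1)}$ has the
relation \eqref{eq:face} with
\[
\alpha=\frac{k_{(1)}}{\phi},\qquad \beta=-\frac{k_{(1)}}{\phi_{(1)}},\qquad
\gamma=-\frac{1}{\phi'},\qquad \delta=\frac{1}{\phi'_{(1)}}.
\]
In the same way $\gamma/\delta=-\chi_{(1)}/\chi$ for the quadrilateral below it,
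and $\beta/\alpha=-\chi'/\chi'_{(1)}$ for the one above it. The invariants
\eqref{eq:HK} of this plane are therefore
\[
H=\frac{\phi\,\chi_{(1)}}{\phi_{(1)}\chi},\qquad
H_{(3)}=\frac{\chi'\phi'_{(1)}}{\chi'_{(1)}\phi'},\qquad
K=\frac{k}{k_{(1)}}.
\]
Put $R=\phi\chi'/(\phi'\chi)$. The condition $HH_{(3)}=KK_{(1)}$ reads
$R/R_{(1)}=k/k_{(11)}$. It says that $R/(kk_{(1)})$ does not depend on $n_1$.
Similarly, the condition in the planes $n_1=\mathrm{const}$ says that
$R/(\ell\ell_{(2)})$ does not depend on $n_2$.

With $W=ww_{(1)}w_{(2)}w_{(12)}$ we have $kk_{(1)}=q^2W$ and
$\ell\ell_{(2)}=p^2W$. Since $q=q(n_2)$ and $p=p(n_1)$, the two conditions
together say that $R/W$ is constant. Inserting
$\phi/\phi'=-pqw_{(1)}w_{(2)}$ we obtain \eqref{eq:3D}.
\end{proof}

Equation \eqref{eq:3D} is overdetermined, because $\chi$ and $\chi'$ must solve
the equations of their lattices. However, it coincides with the transformation
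rule \eqref{eq:primed} for the second member of a Bianchi pair. This is the
reason why the lattices of the next theorem exist.

\begin{Th} \label{th:3D}
Let $\bx$ and $\bx'$ be Koenigs lattices related by a regular transformation.
\begin{enumerate}
\item[(i)] If the transformation is nowhere involutive, then $\bx$ and $\bx'$
are consecutive layers of a regular three-dimensional Koenigs lattice in which
all transformations between consecutive layers are nowhere involutive. For each
further layer the parameter $\lambda$ and the solution of \eqref{eq:L} can be
chosen freely, subject only to the non-vanishing conditions of
Theorem~\ref{th:all}.
\item[(ii)] If the transformation is the Koenigs transformation \eqref{eq:Dol},
then $\bx$ and $\bx'$ are consecutive layers of a regular three-dimensional
Koenigs lattice if and only if $\phi$ belongs to a regular Bianchi pair.
\end{enumerate}
\end{Th}

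\begin{proof}
(i) By \eqref{eq:mu} the Bianchi pair of the transformation is regular. Denote
it by $(\phi^0,\psi^0)$ and put $\bx^0=\bx$. Notice that a regular pair remains
a regular pair when its members are exchanged. Notice also that
\eqref{eq:primed} takes regular pairs to regular pairs.

Given the layer $\bx^m$, $m\geq0$, with a regular pair $(\phi^m,\psi^m)$, apply
any transformation of Theorem~\ref{th:all} built on this pair; for $m=0$ use the
given one. Call the result $\bx^{m+1}$, and assign to it the pair
\eqref{eq:primed} {\em with its members exchanged},
\begin{equation}
(\phi^{m+1},\psi^{m+1})=\bigl((\psi^m)',(\phi^m)'\bigr).
\end{equation}
The layers with $m<0$ are constructed by the same rule with the direction of
$n_3$ reversed, starting from the pair $(\psi^0,\phi^0)$. By \eqref{eq:mu} all
these transformations are nowhere involutive, and by Theorem~\ref{th:all} all
the layers are Koenigs lattices.

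For $m\geq0$ the normalizer on $\bx^m$ is $\phi^m$ for the transformation to
$\bx^{m+1}$, and $\psi^m$ for the transformation to $\bx^{m-1}$. For the layers
$\bx^m$, $\bx^{m+1}$ we thus have $\chi=\psi^m$ and $\chi'=(\psi^m)'$. By
\eqref{eq:primed}, condition \eqref{eq:3D} holds with $c=1$. Reversing a
coordinate inverts each of the four invariants in \eqref{eq:HHKK}, so it
preserves the Koenigs condition. Hence the same argument applies below $\bx^0$.

(ii) Here we can take $q=1$, $p=-1$, $w=\theta$, $\nu=1$. Let $\chi$ be any
solution of \eqref{eq:K}, and put $\chi'=\theta\theta_{(12)}\chi$. Then
$F'\chi'=\theta_{(1)}\theta_{(2)}F\chi$, which gives
\[
\chi'_{(12)}+\chi'-(F'\chi')_{(1)}-(F'\chi')_{(2)}=\theta_{(12)}D,
\]
where
\[
D=\theta_{(1122)}\chi_{(12)}+\theta\chi
-\theta_{(11)}(F\chi)_{(1)}-\theta_{(22)}(F\chi)_{(2)}.
\]
By \eqref{eq:M} the function $I=F\phi\chi$ has the two expressions
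\[
I=(\theta+\theta_{(12)})\chi=(\theta_{(1)}+\theta_{(2)})F\chi .
\]
In $\Delta_1\Delta_2I$ use the first one for $I$ and $I_{(12)}$, and the second
one for $I_{(1)}$ and $I_{(2)}$. The terms with $\theta_{(12)}$ cancel by
\eqref{eq:K}, and we get $\Delta_1\Delta_2I=D$. Thus $\chi'$ solves the equation
of $\bx'$ if and only if $(\phi,\chi)$ is a Bianchi pair.

In a three-dimensional Koenigs lattice the normalizers $\chi$, $\chi'$ are
solutions without zeros related by \eqref{eq:3D}. So $(\phi,\chi)$ is a regular
pair.

Conversely, let $(\phi,\chi)$ be a regular pair. Since
$F'\phi'\chi'=F\phi\chi$, also $(\chi',\phi')$ is a regular pair. Apply the
construction of (i) upwards from $\bx'$ with the pair $(\chi',\phi')$, and
downwards from $\bx$ with the pair $(\chi,\phi)$. Condition \eqref{eq:3D} then
holds for any two consecutive layers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
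Properties (a) and (c) are equivalent by Theorem~\ref{th:all} and formula
\eqref{eq:mu}. Properties (c) and (d) are equivalent by
Proposition~\ref{prop:KdV}. Theorem~\ref{th:3D}(i) shows that (a) implies (b),
and the converse is immediate.
\end{proof}

\begin{Cor} \label{cor:3D}
Every layer of a regular three-dimensional Koenigs lattice has a non-trivial
Bianchi pair. In particular, a Koenigs lattice whose potential is as in
Corollary~\ref{cor:rigid} is never such a layer.
\end{Cor}

\begin{proof}
If the transformation to the next layer is not a Koenigs transformation, apply
Theorem~\ref{th:all}. Otherwise apply Theorem~\ref{th:3D}(ii). The second
statement follows from Theorem~\ref{th:rigid}.
\end{proof}

\begin{Rem}
Unlike the Moutard condition \cite{Dol-B,BS}, the conic condition therefore does
not propagate from an arbitrary layer to the vertices of $\ZZ^3$. It does
propagate from the layers described by the discrete KdV equation. The free data
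of our construction are three functions of $n_1$ (namely $U$, and $g$,
$\tilde g$ on the first axis), three functions of $n_2$, and three parameters
for each step in $n_3$.
\end{Rem}

\begin{Rem}
We do not claim that every three-dimensional Koenigs lattice comes from this
construction, since for special layers \eqref{eq:3D} may have solutions with
$\chi$ not proportional to $\psi$. We also leave open which transformations that
are involutive at some sites, but not at all of them, extend to three
dimensions.
\end{Rem}

\section{The permutability with the Koenigs transformation} \label{sec:perm}

\subsection{Superposition of fundamental transformations}

We first recall the superposition principle of \cite{TQL}, with a short proof in
the present notation. Let $\bz^1$, $\bz^2$ be regular transforms of the Koenigs
lattice $\bx$, with the data $(\phi^i,\theta^i,k^{ii},\ell^{ii})$. Let
$\sK=(k^{ij})$ and $\sL=(\ell^{ij})$ be $2\times2$ matrices whose entries
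$k^{ij},\ell^{ij}$ satisfy \eqref{eq:corner} with $\phi^i$ and $\theta^j$.

\begin{Lem} \label{lem:sup}
Suppose that for $i=1,2$ the functions
\[
\hat k^i=\frac{\det\sK}{k^{ii}},\qquad \hat\ell^i=\frac{\det\sL}{\ell^{ii}},
\qquad \hat k^i-\hat\ell^i
\]
have no zeros. Then there is a lattice $\bX$ which, for both values of $i$, is a
regular transform of the lattice $\bz^i$ with the ratios $\hat k^i$,
$\hat\ell^i$.
\end{Lem}

\begin{proof}
Attach the matrix $\Omega=\sK(n)$ to the edge which ends at $n$ in the first
direction, and $\Omega=\sL(n)$ to the edge which ends at $n$ in the second
direction. By \eqref{eq:fund} the vector $\by^i=\Omega^{ii}\bx/\phi^i-\bz^i$ is
the same at both ends of an edge. By \eqref{eq:corner}, for two edges meeting at
a site, the columns $(\by^j,\Omega^{1j},\Omega^{2j})$ differ by a multiple of
$(\bx,\phi^1,\phi^2)$. Hence
\[
\bX=\det\begin{pmatrix}\bx&\by^1&\by^2\\ \phi^1&\Omega^{11}&\Omega^{12}\\
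\phi^2&\Omega^{21}&\Omega^{22}\end{pmatrix},\qquad
\sigma=\Omega^{11}\phi^2-\Omega^{21}\phi^1
\]
depend only on the site, and not on the adjacent edge used to compute them. From
$\ell^{ij}=k^{ij}-\phi^i\theta^j$ we get
\[
\hat k^1-\hat\ell^1=\sigma\,
\frac{k^{11}\theta^2-k^{12}\theta^1}{k^{11}\ell^{11}},
\]
so $\sigma$ has no zeros. Expansion of the determinant gives
\[
\frac{\bX}{\sigma}=\frac{\det\Omega}{\Omega^{11}}\cdot
\frac{\phi^1\bz^1}{\sigma}-\by^2+\frac{\Omega^{12}}{\Omega^{11}}\,\by^1 .
\]
The difference of this formula between the two ends of an edge is
\eqref{eq:fund} with the ratios $\hat k^1$, $\hat\ell^1$. The vector of
integration in $\bz^2$ enters $\bX/\sigma$ additively, so the quadrilaterals are
non-degenerate when it is generic. The case $i=2$ follows because $\bX$ is
symmetric in the two indices.
\end{proof}

\subsection{The permutability theorem}

\begin{Th} \label{th:perm}
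Let $(\phi,\psi)$ be a regular Bianchi pair of $\bx$. Let $\bx'$ be the
transform of Theorem~\ref{th:all} built from a solution $(w,\nu)$ with the
parameter $\lambda$. Let $(s,t)$ be a generic solution of \eqref{eq:L} for the
same pair and another admissible parameter $\tilde\lambda\neq\lambda$. Then
$\xi=st$ generates a Koenigs transform $\tilde\bx$ of $\bx$, and there is a
Koenigs lattice $\bX$ which is at the same time
\begin{enumerate}
\item[(i)] a Koenigs transform of $\bx'$,
\item[(ii)] a regular transform of $\tilde\bx$ with the same modulus $q^2/p^2$
as the transformation from $\bx$ to $\bx'$.
\end{enumerate}
\end{Th}

\begin{proof}
Denote by $P$, $Q$ the functions $p$, $q$ for the parameter $\tilde\lambda$, and
put $d=P^2-p^2=Q^2-q^2\neq0$. Both $\theta=w\nu$ and $\xi=st$ solve
\eqref{eq:M}. Put $\eta=\xi_{(1)}+\xi_{(2)}$ and
\[
A=qw_{(2)}t-Qs_{(2)}\nu,\qquad B=q\nu_{(2)}s-Qt_{(2)}w .
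\]
Eliminating $\phi$ between the systems \eqref{eq:L} for the two solutions, and
$\psi$ between the systems \eqref{eq:Ldual}, we obtain
\begin{equation} \label{eq:AB}
\begin{aligned}
A&=pw_{(1)}t-Ps_{(1)}\nu, &\qquad B&=Pt_{(1)}w-p\nu_{(1)}s,\\
A_{(1)}&=pwt_{(1)}-Ps\nu_{(1)}, & B_{(1)}&=Ptw_{(1)}-p\nu s_{(1)},\\
A_{(2)}&=qwt_{(2)}-Qs\nu_{(2)}, & B_{(2)}&=q\nu s_{(2)}-Qtw_{(2)}.
\end{aligned}
\end{equation}
Let $S=-AB/d$ and $N_i=ww_{(i)}tt_{(i)}+ss_{(i)}\nu\nu_{(i)}$. Multiplying out,
\begin{equation} \label{eq:S}
d\,S=p^2\theta_{(1)}\xi+P^2\theta\xi_{(1)}-pPN_1
=qQN_2-q^2\theta_{(2)}\xi-Q^2\theta\xi_{(2)} .
\end{equation}
By \eqref{eq:AB}, the first expression with $p,P$ exchanged is $d\,S_{(1)}$, and
the second with $q,Q$ exchanged is $d\,S_{(2)}$. Therefore
\begin{equation} \label{eq:dS}
\Delta_1S=\theta_{(1)}\xi-\theta\xi_{(1)},\qquad
\Delta_2S=\theta\xi_{(2)}-\theta_{(2)}\xi .
\end{equation}

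We apply Lemma~\ref{lem:sup} with $(\phi^1,\phi^2)=(\phi,\eta)$,
$(\theta^1,\theta^2)=(\theta,\xi)$ and
\[
\sK=\begin{pmatrix} qww_{(2)} & Qss_{(2)}\\
S+\theta\xi_{(2)} & \xi\xi_{(2)}\end{pmatrix},\qquad
\sL=\begin{pmatrix} pww_{(1)} & Pss_{(1)}\\
S-\theta\xi_{(1)} & -\xi\xi_{(1)}\end{pmatrix}.
\]
The entries of the first rows satisfy \eqref{eq:corner} by \eqref{eq:L}. Those
of the second rows satisfy it by \eqref{eq:dS} and \eqref{eq:M}. Formula
\eqref{eq:S} gives
\begin{align*}
d\,(S+\theta\xi_{(2)})&=qQN_2-q^2(\theta_{(2)}\xi+\theta\xi_{(2)}),\\
d\,(S-\theta\xi_{(1)})&=p^2(\theta_{(1)}\xi+\theta\xi_{(1)})-pPN_1 ,
\end{align*}
while \eqref{eq:AB} gives
\begin{align*}
AA_{(2)}&=q^2ww_{(2)}tt_{(2)}+Q^2ss_{(2)}\nu\nu_{(2)}
-qQ(\theta_{(2)}\xi+\theta\xi_{(2)}),\\
AA_{(1)}&=p^2ww_{(1)}tt_{(1)}+P^2ss_{(1)}\nu\nu_{(1)}
-pP(\theta_{(1)}\xi+\theta\xi_{(1)}).
\end{align*}
Consequently both determinants factorize:
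\[
\det\sK=-\frac{q}{d}\,(sA)(sA)_{(2)},\qquad
\det\sL=\frac{p}{d}\,(sA)(sA)_{(1)}.
\]
With $\xi'=sA/w$ and $\tilde w=A/t$ the new ratios are
\begin{align*}
\hat k^1&=-\frac1d\,\xi'\xi'_{(2)}, & \hat\ell^1&=\frac1d\,\xi'\xi'_{(1)},\\
\hat k^2&=-\frac qd\,\tilde w\tilde w_{(2)}, &
\hat\ell^2&=-\frac pd\,\tilde w\tilde w_{(1)} .
\end{align*}
The first pair has the modulus $1$. By Proposition~\ref{prop:mu} and
Theorem~\ref{th:all}, $\bX$ is then a Koenigs lattice and a Koenigs transform of
$\bx'$. The second pair has the modulus $q^2/p^2$.

It remains to check regularity, that is, that for generic $(s,t)$ the functions
\[
\eta,\qquad A,\qquad \xi'_{(1)}+\xi'_{(2)},\qquad q\tilde w_{(2)}-p\tilde w_{(1)}
\]
have no zeros. Fix a site. Since $\phi\psi\neq0$, the values $s_{(1)}$,
$s_{(2)}$, $t_{(1)}$, $t_{(2)}$ determine $(s,t)$ on one square. So they are
coordinates on the space of solutions, and $s=(Pt_{(1)}+Qt_{(2)})/\psi$. In
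these coordinates $\eta=s_{(1)}t_{(1)}+s_{(2)}t_{(2)}$ is a non-zero polynomial.
By \eqref{eq:AB}, $A_{(1)}$ and $A_{(2)}$ are non-zero linear forms in
$t_{(1)}$, $t_{(2)}$. Hence
\[
\xi'_{(1)}+\xi'_{(2)}=\frac{s_{(1)}A_{(1)}}{w_{(1)}}
+\frac{s_{(2)}A_{(2)}}{w_{(2)}}
\]
is a non-zero polynomial as well. Finally, on the hyperplane $s=0$ the rational
function $q\tilde w_{(2)}-p\tilde w_{(1)}$ equals $(q^2-p^2)w\neq0$. There are
countably many sites, so all the conditions hold for generic $(s,t)$.
\end{proof}

\end{document}
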